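\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Double-Regge Exchange at Finite Energy for the $\gamma p\to K^+K^-p$ Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact finite-energy form of the double-Regge amplitude in the generalized Veneziano ($B_5$) model for $\gamma p\to K^+K^-p$. Each of the twelve dual diagrams is written in terms of the same two convergent integrals, with trigonometric coefficients that carry all the direct-channel resonances. We expand these integrals to all orders in the subenergies and prove a remainder estimate that is uniform in the Toller variable and free of spurious poles. In crossing-odd energy variables only even inverse powers occur. A change of arguments therefore improves the error of the double-Regge formula in current use from first to second order. At the wrong-signature nonsense point the exact result reduces to Gamma functions. For three sample points at the CLAS energy, the standard formula overestimates it by $24$--$102\%$. The leading term of the new expansion is accurate there to $4\%$, and the next order to about $0.1\%$.
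\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Searches for strangeonia and hybrid mesons in two-meson photoproduction need a description of the continuum above the resonances. Where both subenergies are large, this continuum is governed by the exchange of two Reggeons. The same amplitude enters the finite-energy sum rules that constrain the resonances themselves~\cite{DHS,HK}. In both applications an asymptotic formula is used at moderate energy, so its corrections have to be known.

The double-Regge vertex used in practice comes from the five-point extension~\cite{BR,KN} of the Veneziano model~\cite{Ven}. Its leading high-energy behavior was found in Ref.~\cite{BP}, and the analytic structure and signature factors are reviewed in Ref.~\cite{BDW}. Shi \textit{et al.}~\cite{Shi} applied this limit to $\gamma p\to K^+K^-p$ at $E_\gamma=5.5$~GeV. They obtained a sum of two confluent hypergeometric terms for each pair of signatures, and argued that eight of the twelve diagrams are exponentially small. The same vertex underlies analyses of diffractive two-meson production~\cite{SMI,JPAC21} and of $\eta^{(\prime)}\pi$ photoproduction~\cite{JPAC25}. Recent fits add subleading exchanges to the double-Regge amplitude~\cite{COMPASS}. The vertex itself, however, is known at leading power, while the subenergies at Jefferson Lab are only a few GeV$^2$. Its two terms are also separately singular when the exchanged trajectories differ by an integer, a point handled in Ref.~\cite{Shi} by adding a small imaginary part.

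The function $B_5$ has meanwhile been studied as an open-string amplitude. Eberhardt and Mizera~\cite{EM} constructed compact contours, with one piece for each face of the associahedron, which evaluate it in the physical region and display its poles. Arkani-Hamed, Figueiredo and Remmen~\cite{AFR} gave a closed form valid for all kinematics. They derived leading Regge limits where the Euler integral converges and tested them numerically elsewhere. All-order expansions are available at fixed angle~\cite{KS}, and for the Regge limit of the four-point amplitude~\cite{GT}. We know of no all-order double-Regge expansion with a controlled remainder in the physical region.

In this paper we obtain such an expansion, together with the exact function that it represents. We first separate the resonances from the smooth Regge part of every diagram without approximation, Eqs.~(\ref{two}) and (\ref{six}). We then expand the Regge part to all orders, Eq.~(\ref{main}). The result of Ref.~\cite{Shi} is the first term of this expansion. Its entire first-order error is removed by evaluating it at the variables of Eq.~(\ref{nu}).

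Section~\ref{sec:model} fixes the model and illustrates the method with $B_4$. Section~\ref{sec:DR} contains the exact separation, the expansion and the signatured amplitude. In Sec.~\ref{sec:compare} we compare the approximations with a closed form, and we conclude in Sec.~\ref{sec:concl}. Auxiliary integrals and the remainder estimate are in the Appendices.

\section{Dual Amplitude Model}
\label{sec:model}

The two properties that we want are familiar for four particles. With $g=e^{i\pi a}$ and $q=e^{i\pi n}$, the reflection formula gives
\begin{equation}
B_4=\int_0^1dx\,x^{a-1}(1-x)^{-n}
=\frac{g-q^2/g}{1-q^2}\;\frac{\Gamma(a)\Gamma(n-a)}{\Gamma(n)} .
\end{equation}
Here $n$ grows with the energy and $a$ depends on the momentum transfer. The resonances are all in the first factor, and the second factor is smooth. Moreover, in the variable $\bar n=n-(a+1)/2$ the second factor has an expansion in even powers~\cite{Fields},
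\begin{equation}
\frac{\Gamma(n-a)}{\Gamma(n)}=\bar n^{-a}\left[1+\frac{a^3-a}{24\,\bar n^2}+O(\bar n^{-4})\right].
\end{equation}
We shall extend both statements to five particles.

We use the labels of Ref.~\cite{Shi}: $A$ is the photon, $B$ the target, and $1,2,3$ are the $K^+$, the $K^-$ and the recoil proton. The channels $AB$, $12$, $13$, $23$ are timelike. The six channels $Ai$, $Bi$ are momentum transfers. The trajectories $\alpha_{ij}$ are linear with a common slope. We set $X_{ij}=\ell_{ij}-\alpha_{ij}$, where $\ell_{ij}$ is the value of $\alpha_{ij}$ at the first pole. The diagram with cyclic order $A123B$ is the meromorphic continuation of
\begin{equation}
B(A123B)=\int_0^1\!dx\int_0^1\!dy\;x^{X_{A1}-1}y^{X_{B3}-1}(1-x)^{X_{12}-1}(1-y)^{X_{23}-1}(1-xy)^{X_{AB}-X_{12}-X_{23}} .
\end{equation}
The other eleven diagrams follow by permuting the labels. The diagrams called $B_5(1)$, $B_5(7)$, $B_5(12)$ and $B_5(9)$ in Ref.~\cite{Shi} are $B(A123B)$, $B(1A23B)$, $B(3A12B)$ and $B(2A13B)$.

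A diagram depends only on the $X_{ij}$ of its five neighboring pairs. We define the other five by
\begin{equation}
\sum_{j\ne i}X_{ij}=2\qquad\text{for each } i .
\label{sum}
\end{equation}
In terms of $a_1=X_{A1}$, $a_2=X_{B3}$ and $n_{ij}=1-X_{ij}$ ($i,j=1,2,3$), the solution is
\begin{equation}
\begin{gathered}
X_{A2}=n_{12}-a_1+a_2,\qquad X_{B2}=n_{23}+a_1-a_2,\qquad X_{AB}=2-n_{12}-n_{23}-n_{13},\\
X_{B1}=n_{12}+n_{13}-a_1,\qquad X_{A3}=n_{23}+n_{13}-a_2 .
\end{gathered}
\label{X}
\end{equation}
Imposed on the physical trajectories, Eq.~(\ref{sum}) would be a condition on the intercepts, like Veneziano's supplementary condition. We do not need this assumption for individual diagrams. If the intercepts are unrelated, each diagram supplies its own set $(a_1,a_2,n_{ij})$, and our formulas apply to it with that set.

Given Eq.~(\ref{sum}), each diagram is the integral of $\prod_{i<j}|z_i-z_j|^{X_{ij}-1}$ over one cyclic ordering of five real points, modulo M\"obius transformations~\cite{KN}. We put $z_A=0$, $z_B=\infty$, $z_3=1$, and use $x=-z_1/z_2$, $y=-z_2/z_3$. The measure becomes $\Omega\,dx\,dy$, with
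\begin{equation}
\Omega(x,y)=|x|^{a_1-1}|y|^{a_2-1}|1+x|^{-n_{12}}|1+y|^{-n_{23}}|1-xy|^{-n_{13}} .
\end{equation}
The twelve orderings are the following cells of the real plane.
\begin{itemize}
\item For $x,y>0$: $2A13B$ if $xy<1$, and $2A31B$ if $xy>1$.
\item For $x<0<y$: $3A12B$ if $|x|<1$, and $3A21B$ if $|x|>1$.
\item For $y<0<x$: $1A23B$ if $|y|<1$, and $1A32B$ if $|y|>1$.
\item For $x,y<0$: the six orderings $A\sigma B$, where $\sigma$ is a permutation of $123$. It reverses the pair $12$, $23$ or $13$ exactly when $|x|>1$, $|y|>1$ or $xy>1$, respectively.
\end{itemize}
All twelve integrals converge near the point where every $X_{ij}=1/2$. None converges at large physical energies, because each ordering has a timelike channel.

\section{Double-Regge Limit of the $B_5$ Amplitude}
\label{sec:DR}

\subsection{Separation of the Resonances}

We replace the real cells by complex rays and define
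\begin{equation}
W_\pm=\int_0^{\infty e^{\pm i\pi/3}}\!\!dx\int_0^{\infty e^{\pm i\pi/3}}\!\!dy\;
x^{a_1-1}y^{a_2-1}(1+x)^{-n_{12}}(1+y)^{-n_{23}}(1-xy)^{-n_{13}},
\label{W}
\end{equation}
with principal branches. For real parameters $W_-=W_+^*$. These integrals converge absolutely, and are holomorphic in the parameters, when
\begin{equation}
\re X_{Ai}>0,\qquad \re X_{Bi}>0,\qquad i=1,2,3 .
\label{conv}
\end{equation}
To see this, put $r=\log|x|$ and $r'=\log|y|$. The integrand with respect to $dr\,dr'$ is bounded by a constant times the exponential of
\[
\re\big[a_1r+a_2r'-n_{12}\max(r,0)-n_{23}\max(r',0)-n_{13}\max(r+r',0)\big].
\]
This function is linear between consecutive directions in the list $(-1,0)$, $(0,-1)$, $(1,-1)$, $(1,0)$, $(0,1)$, $(-1,1)$. Its values there are the real parts of $-X_{A1}$, $-X_{B3}$, $-X_{A2}$, $-X_{B1}$, $-X_{A3}$, $-X_{B2}$, so it decreases in every direction.

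Condition~(\ref{conv}) says only that no momentum transfer has reached its first pole. It holds in the double-Regge region when $a_1,a_2>0$, and it does not exclude the resonance region. Thus $W_\pm$ have no direct-channel poles.

That the twelve diagrams span a two-dimensional space follows from Plahte's contour argument~\cite{Plahte}. We use the same kind of argument to express them through $W_\pm$. Let
\begin{equation}
g_i=e^{i\pi a_i},\qquad q_{ij}=q_{ji}=e^{i\pi n_{ij}},\qquad Q=q_{12}q_{23}q_{13}=e^{-i\pi X_{AB}} .
\end{equation}
By Cauchy's theorem and the decay just established, the angles $\phi=\arg x$ and $\psi=\arg y$ in $W_+$ can be moved freely inside the triangle $\phi<\pi$, $\psi<\pi$, $\phi+\psi>0$. For $W_-$ the triangle is reflected through the origin.

We first take all $X_{ij}$ close to $1/2$. On any pair of rays the integrand is then bounded by a constant times $|\Omega(-|x|,-|y|)|$, which is integrable. We may therefore pass to the boundary of the triangle. If $1+x$, $1+y$ or $1-xy$ approaches the negative axis from below, it contributes the corresponding factor $q_{ij}$. If it approaches from above, it contributes $q_{ij}^{-1}$.

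The midpoints $(0,0)$, $\pm(\pi,0)$, $\pm(0,\pi)$ of the edges give
\begin{equation}
\begin{aligned}
W_\pm&=B(2A13B)+q_{13}^{\pm1}B(2A31B),\\
g_1^{\mp1}W_\pm&=B(3A12B)+q_{12}^{\mp1}B(3A21B),\\
g_2^{\mp1}W_\pm&=B(1A23B)+q_{23}^{\mp1}B(1A32B).
\end{aligned}
\label{edges}
\end{equation}
Solving each pair of equations, we find
\begin{equation}
\begin{aligned}
B(2A13B)&=\frac{W_+-q_{13}^2W_-}{1-q_{13}^2}, &
B(2A31B)&=q_{13}\,\frac{W_--W_+}{1-q_{13}^2},\\
B(3A12B)&=\frac{g_1W_--q_{12}^2W_+/g_1}{1-q_{12}^2},\qquad &
B(3A21B)&=q_{12}\,\frac{W_+/g_1-g_1W_-}{1-q_{12}^2},\\
B(1A23B)&=\frac{g_2W_--q_{23}^2W_+/g_2}{1-q_{23}^2}, &
B(1A32B)&=q_{23}\,\frac{W_+/g_2-g_2W_-}{1-q_{23}^2}.
\end{aligned}
\label{two}
\end{equation}

The other six diagrams come from the corners $\pm(\pi,\pi)$, $\pm(-\pi,\pi)$, $\pm(\pi,-\pi)$. Let $L(p_{12},p_{23},p_{13})$ be the sum of the $B(A\sigma B)$, each weighted by $p_{ij}$ for every pair that $\sigma$ reverses. The corners give
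\begin{equation}
\begin{aligned}
(g_1g_2)^{\mp1}W_\pm&=L(q_{12}^{\mp1},q_{23}^{\mp1},q_{13}^{\mp1}),\\
(g_1/g_2)^{\pm1}W_\pm&=L(q_{12}^{\pm1},q_{23}^{\mp1},q_{13}^{\pm1}),\\
(g_2/g_1)^{\pm1}W_\pm&=L(q_{12}^{\mp1},q_{23}^{\pm1},q_{13}^{\pm1}).
\end{aligned}
\end{equation}
These six equations can be written symmetrically as
\begin{equation}
I_\sigma=\sum_{\sigma'} V_{\sigma\sigma'}\,B(A\sigma' B).
\end{equation}
Here $V_{\sigma\sigma'}$ is the product of the $q_{ij}$ over the pairs that $\sigma$ and $\sigma'$ order oppositely, and
\begin{equation}
\begin{aligned}
I_{123}&=g_1g_2W_-,\quad & I_{231}&=q_{12}q_{13}\frac{g_2}{g_1}W_-,\quad & I_{312}&=q_{13}q_{23}\frac{g_1}{g_2}W_-,\\
I_{321}&=\frac{Q}{g_1g_2}W_+, & I_{213}&=q_{12}\frac{g_2}{g_1}W_+, & I_{132}&=q_{23}\frac{g_1}{g_2}W_+ .
\end{aligned}
\label{I}
\end{equation}
The matrix $V$ is Varchenko's bilinear form for three lines in the plane~\cite{Var}, and it is easily inverted. The combination $(I_{ijk}-q_{ij}I_{jik})/(1-q_{ij}^2)$ consists of exactly those terms of $I_{ijk}$ in which $i$ precedes $j$. The analogous statement holds for the pair $jk$. Consider therefore
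\begin{equation}
J_{ijk}=\frac{I_{ijk}-q_{ij}I_{jik}}{1-q_{ij}^2}+\frac{I_{ijk}-q_{jk}I_{ikj}}{1-q_{jk}^2}-I_{ijk}.
\end{equation}
Orderings that satisfy just one of the two conditions cancel, which leaves $J_{ijk}=B(AijkB)-Q\,B(AkjiB)$. Hence
\begin{equation}
B(AijkB)=\frac{J_{ijk}+Q\,J_{kji}}{1-Q^2}.
\label{six}
\end{equation}
Both sides of Eqs.~(\ref{two}) and (\ref{six}) are meromorphic in the convex domain~(\ref{conv}), so these identities hold throughout it. They are exact at finite, real energies. Every resonance pole is in one of the factors $1-q_{ij}^2$ or $1-Q^2$.

With linear trajectories, the resonances are smoothed by moving the energies off the real axis at fixed $t_{A1}$ and $t_{B3}$. Suppose that all three $\im n_{ij}\ge\mu\ge1$, so that $|q_{ij}|\le e^{-\pi\mu}$, and that $a_1,a_2$ are bounded. Equations~(\ref{two}), (\ref{I}) and (\ref{six}) then give
\begin{equation}
B(A123B)\simeq g_1g_2W_-,\quad B(1A23B)\simeq g_2W_-,\quad B(3A12B)\simeq g_1W_-,\quad B(2A13B)\simeq W_+ ,
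\label{Rpart}
\end{equation}
with errors $O(e^{-2\pi\mu})\,(|W_+|+|W_-|)$. Every term in the remaining eight diagrams contains at least one $q_{ij}$, so these diagrams are $O(e^{-\pi\mu})\,(|W_+|+|W_-|)$. Since $W_\pm$ are shown below to be bounded by a power, this proves the suppression described in Ref.~\cite{Shi} and gives a rate for it.

We call the right-hand sides of Eq.~(\ref{Rpart}) the Regge parts of the four diagrams. They are defined on the real axis as well, and involve no expansion in the energies.

\subsection{Expansion in the Subenergies}

We introduce the variables
\begin{equation}
\nu_1=\frac{X_{A2}-X_{12}}{2},\qquad
\nu_2=\frac{X_{B2}-X_{23}}{2},\qquad
\nu=\frac{X_{B1}+X_{A3}-X_{AB}-X_{13}}{4},\qquad
\kappa=\frac{\nu_1\nu_2}{\nu}.
\label{nu}
\end{equation}
They are five-point versions of the variable $(s-u)/2$. The exchange $A\leftrightarrow1$ reverses $\nu_1$ and $\nu$, and $B\leftrightarrow3$ reverses $\nu_2$ and $\nu$. The Toller variable $\kappa$ is invariant under both. With
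\begin{equation}
\beta_1=\tfrac12(a_2-a_1-1),\qquad \beta_2=\tfrac12(a_1-a_2-1),\qquad \beta_3=\tfrac12(1-a_1-a_2),
\end{equation}
Eq.~(\ref{X}) gives
\begin{equation}
\nu_1=n_{12}+\beta_1,\qquad \nu_2=n_{23}+\beta_2,\qquad \nu=n_{13}+\tfrac12(n_{12}+n_{23})-\tfrac14(a_1+a_2+3).
\label{nun}
\end{equation}

For large $n_{12}$ and $n_{23}$ the integral~(\ref{W}) is dominated by a neighborhood of the origin. There we use coordinates adapted to the two exchanges,
\begin{equation}
x=\frac{2u(1-v)}{(1-u)(1+uv)},\qquad y=\frac{2v(1-u)}{(1-v)(1+uv)} .
\label{uv}
\end{equation}
Direct substitution gives
\begin{equation}
\begin{gathered}
1+x=\frac{1+u}{1-u}\,\frac{1-uv}{1+uv},\qquad
1+y=\frac{1+v}{1-v}\,\frac{1-uv}{1+uv},\qquad
1-xy=\left(\frac{1-uv}{1+uv}\right)^2,\\
\frac{dx\,dy}{xy}=\frac{(1-uv)^2}{(1+uv)(1-u)(1-v)}\,\frac{du\,dv}{uv}.
\end{gathered}
\end{equation}
Collecting the powers of $1\pm u$, $1\pm v$ and $1\pm uv$, the form integrated in Eq.~(\ref{W}) becomes
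\begin{equation}
(2u)^{a_1}(2v)^{a_2}e^{\Phi}\,\frac{du\,dv}{uv},
\label{form}
\end{equation}
where
\begin{equation}
\begin{split}
\Phi={}&-2\nu_1\artanh u-2\nu_2\artanh v+4\nu\artanh(uv)\\
&+\beta_1\log(1-u^2)+\beta_2\log(1-v^2)+\beta_3\log(1-u^2v^2).
\end{split}
\end{equation}

Now set $w_1=2\nu_1u$, $w_2=2\nu_2v$ and $\epsilon_i=1/(2\nu_i)^2$. The leading part of $\Phi$ is
\[
\Phi_0=-w_1-w_2+w_1w_2/\kappa .
\]
The rest depends on $\nu_1$ and $\nu_2$ only through $\epsilon_1$ and $\epsilon_2$. With $T(w)=\sum_{k\ge1}w^k/(2k+1)$, we have
\begin{equation}
\begin{split}
e^{\Phi-\Phi_0}={}&\exp\Big[-w_1T(\epsilon_1w_1^2)-w_2T(\epsilon_2w_2^2)+\frac{w_1w_2}{\kappa}T(\epsilon_1\epsilon_2w_1^2w_2^2)\Big]\\
&\times(1-\epsilon_1w_1^2)^{\beta_1}(1-\epsilon_2w_2^2)^{\beta_2}(1-\epsilon_1\epsilon_2w_1^2w_2^2)^{\beta_3}
\;\equiv\sum_{j,k\ge0}P_{jk}(w_1,w_2)\,\epsilon_1^j\epsilon_2^k .
\end{split}
\label{gen}
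\end{equation}
The $P_{jk}$ are polynomials in $w_1,w_2$. By Appendix~\ref{app:rel}, the monomial $w_1^{m}w_2^{m'}$ integrates against $e^{\Phi_0}$ to $\nu_1^{-a_1}\nu_2^{-a_2}f_\pm(a_1+m,a_2+m')$, where
\begin{equation}
f_\pm(a_1,a_2)=\Gamma(a_1)\Gamma(a_2)\,z_\pm^{a_1}\,U(a_1,1+a_1-a_2,z_\pm),\qquad z_\pm=e^{\pm i\pi}\kappa ,
\label{f}
\end{equation}
and $U$ is Tricomi's function, continued in $\arg z_\pm$. Let $f^\pm_{jk}$ be obtained from $P_{jk}$ by the replacement $w_1^mw_2^{m'}\to f_\pm(a_1+m,a_2+m')$.

Our main result is the following. Fix an integer $M\ge1$, an angle $0\le\delta<\pi/6$, and a compact subset $K$ of the open right half-plane. Let $a_1,a_2\in K$, and let $n_{12},n_{23},n_{13}$ lie in the sector $|\arg n|\le\delta$. Then, as $N=\min(|n_{12}|,|n_{23}|)\to\infty$,
\begin{equation}
W_\pm=\nu_1^{-a_1}\nu_2^{-a_2}\Bigg[\sum_{j+k<M}\frac{f^\pm_{jk}}{(2\nu_1)^{2j}(2\nu_2)^{2k}}+O(N^{-2M})\Bigg],
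\label{main}
\end{equation}
where the constant in the remainder depends only on $M$, $\delta$ and $K$. The estimate is proved in Appendix~\ref{app:rem}.

The first coefficients are $f_{00}^\pm=f_\pm(a_1,a_2)$ and
\begin{equation}
\begin{aligned}
f_{10}^\pm&=-\tfrac13f_\pm(a_1+3,a_2)-\beta_1f_\pm(a_1+2,a_2),\\
f_{01}^\pm&=-\tfrac13f_\pm(a_1,a_2+3)-\beta_2f_\pm(a_1,a_2+2).
\end{aligned}
\label{first}
\end{equation}
There are no terms in $1/\nu_1$, $1/\nu_2$ or $1/(\nu_1\nu_2)$. The hypotheses include real physical energies, and they restrict neither the size of $\kappa$ nor the ratio $|\nu_1/\nu_2|$. They also allow $a_1-a_2$ to be an integer, where every coefficient is regular.

\subsection{Signature and Spin Structure}

We abbreviate $\alpha_1=\alpha_{A1}$ and $\alpha_2=\alpha_{B3}$. As in Ref.~\cite{Shi}, ghost poles are removed by taking $a_i=1-\alpha_i$, which is positive in the physical region. The amplitude with signatures $\tau_1,\tau_2=\pm1$ is then
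\begin{equation}
A_5=B(A123B)-\tau_1B(1A23B)-\tau_2B(3A12B)+\tau_1\tau_2B(2A13B).
\end{equation}
Let the four diagrams share one set of parameters. Otherwise Eq.~(\ref{Rpart}) is to be used term by term, each with its own arguments. Since $g_i=-e^{-i\pi\alpha_i}$, the Regge part of $A_5$ is
\begin{equation}
A_5^R=\xi_1\xi_2\,W_-+\tau_1\tau_2\,(W_+-W_-),\qquad \xi_i=\tau_i+e^{-i\pi\alpha_i}.
\label{AR}
\end{equation}
This is the finite-energy double-Regge amplitude for all four exchanges $(K^*\text{ or }K_2^*,\ \rho/\omega\text{ or }a_2/f_2)$. It is analytic at integer $\alpha_1-\alpha_2$ and needs no regulator.

To compare with the standard form, we take $M=1$ in Eq.~(\ref{main}) and use Eq.~(\ref{conn}). With the convention $-\nu=e^{-i\pi}\nu$, and likewise for $\nu_i$, we find
\begin{equation}
\begin{split}
A_5^R={}&(-\nu)^{\alpha_1-1}(-\nu_2)^{\alpha_2-\alpha_1}\,\Gamma(1-\alpha_1)\Gamma(\alpha_1-\alpha_2)\;{}_1F_1(1-\alpha_1;1-\alpha_1+\alpha_2;-\kappa)\\
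&\times\Big[1+\tau_1e^{i\pi\alpha_1}+\tau_2e^{i\pi\alpha_2}+\tau_1\tau_2e^{i\pi(\alpha_2-\alpha_1)}\Big]
+(1\leftrightarrow2)+O(N^{-2})\,\big|\nu_1^{\alpha_1-1}\nu_2^{\alpha_2-1}\big| .
\end{split}
\label{improved}
\end{equation}
This is the formula of Refs.~\cite{BDW,Shi}, with the ghost-removing shift applied also inside the vertex, and with $(\alpha_{12},\alpha_{23},\alpha_{AB})$ replaced by $(\nu_1,\nu_2,\nu)$. For $\ell_{12}=\ell_{23}=\ell_{AB}=0$, the choice of Ref.~\cite{Shi}, the replacement reads
\begin{equation}
\nu_1=\alpha_{12}+\frac{1+\alpha_1-\alpha_2}{2},\qquad
\nu_2=\alpha_{23}+\frac{1+\alpha_2-\alpha_1}{2},\qquad
\nu=\alpha_{AB}-\frac{\alpha_{12}+\alpha_{23}}{2}+\frac{\alpha_1+\alpha_2-1}{4}.
\label{recipe}
\end{equation}
We show in Sec.~\ref{sec:compare} that without it the error is of order $1/N$.

In Refs.~\cite{Shi,JPAC25} the external spins enter through a kinematic factor that multiplies the scalar amplitude. We leave this factor unchanged. Equations~(\ref{AR}) and (\ref{improved}) can therefore be substituted directly into each helicity amplitude.

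\section{Comparison at the CLAS Energy}
\label{sec:compare}

The approximations can be tested analytically at $\alpha_1=0$, the wrong-signature nonsense point of the $K^*$. For $\tau_1=-1$ the factor $\xi_1$ vanishes there. Equations~(\ref{AR}) and (\ref{edges}) give
\begin{equation}
A_5^R=-2i\tau_2D,\qquad D=\frac{W_+-W_-}{2i}=\sin(\pi n_{13})\,B(2A31B).
\end{equation}
For $a_1=1$ the cell integral is elementary. In its domain of convergence,
\begin{equation}
\int_{1/y}^\infty dx\,(1+x)^{-n_{12}}(xy-1)^{-n_{13}}
=\frac{\Gamma(1-n_{13})\Gamma(n_{12}+n_{13}-1)}{\Gamma(n_{12})}\,y^{n_{12}-1}(1+y)^{1-n_{12}-n_{13}},
\end{equation}
and the $y$ integral is a second Beta function. By analytic continuation,
\begin{equation}
D=\pi\,\frac{\Gamma(X_{B1})\Gamma(X_{A2})\Gamma(X_{A3})}{\Gamma(1-X_{12})\Gamma(1-X_{13})\Gamma(1-X_{AB})}.
\end{equation}

We now also set $\alpha_2=0$. With the trajectories used in Ref.~\cite{Shi}, this is the point $t_{A1}\simeq-0.38$~GeV$^2$, $t_{B3}\simeq-0.51$~GeV$^2$, inside the range of momentum transfers kept there. With $\ell=0$ in the channels $12$, $23$ and $AB$, the exact result is
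\begin{equation}
D=\pi\,\frac{\Gamma(\alpha_{AB}-\alpha_{12})\Gamma(\alpha_{AB}-\alpha_{23})}{\Gamma(\alpha_{AB}-\alpha_{12}-\alpha_{23})\Gamma(\alpha_{AB}+1)} .
\label{Dexact}
\end{equation}

For $a_1=a_2=1$, the difference of the two integrals in Eq.~(\ref{lap}) is a residue, equal to $2\pi i\,e^{-\nu_1\nu_2/\nu}/\nu$. A factor $w_i^m$ in the integrand is generated by $\nu_i^m(-\partial/\partial\nu_i)^m$, and so becomes $\kappa^m$. The standard formula and the truncations $M=1,2$ of Eq.~(\ref{main}) therefore give, respectively,
\begin{equation}
D_0=\frac{\pi e^{-\eta}}{\alpha_{AB}},\qquad
D_1=\frac{\pi e^{-\kappa}}{\nu},\qquad
D_2=D_1\left[1+\Big(\frac{\kappa^2}{2}-\frac{\kappa^3}{3}\Big)\Big(\frac{1}{4\nu_1^2}+\frac1{4\nu_2^2}\Big)\right],
\label{Dapprox}
\end{equation}
where $\eta=\alpha_{12}\alpha_{23}/\alpha_{AB}$. Inserting Eq.~(\ref{recipe}) and using $D/D_1=1+O(N^{-2})$, we obtain at fixed $\eta$
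\begin{equation}
\frac{D_0}{D}=1+\frac{\eta^2}{2}\Big(\frac1{\alpha_{12}}+\frac1{\alpha_{23}}\Big)+O(N^{-2}).
\end{equation}
The error of the standard formula is thus of first order.

Table~\ref{tab} lists the ratios for $\alpha_{AB}=11$. With the identification $\alpha_{ij}\simeq s_{ij}/\text{GeV}^2$ made in Ref.~\cite{Shi}, this corresponds to $E_\gamma\simeq5.5$~GeV. The standard formula overestimates the intensity by a factor between $1.5$ and $4$. The factor varies across the Dalitz plot, so it cannot be absorbed into a coupling constant. The replacement~(\ref{recipe}) removes almost all of the discrepancy.

\begin{table}[h]
\caption{The exact Regge amplitude, Eq.~(\ref{Dexact}), and the approximations of Eq.~(\ref{Dapprox}), for $\alpha_1=\alpha_2=0$ and $\alpha_{AB}=11$. The entries are values of these closed forms.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$(\alpha_{12},\alpha_{23})$ & $D/\pi$ & $D_0/D$ (standard) & $D_1/D$ & $D_2/D$\\
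\hline
$(2,3)$ & $7/165$ & $1.242$ & $0.989$ & $0.999$\\
$(3,3)$ & $7/264$ & $1.513$ & $1.002$ & $0.999$\\
$(3,4)$ & $1/66$ & $2.015$ & $1.037$ & $1.001$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions and Outlook}
\label{sec:concl}

We have replaced the asymptotic double-Regge formula of the $B_5$ model by an exact statement. All twelve diagrams are combinations of two smooth functions $W_\pm$, with the resonances confined to explicit trigonometric factors. The signatured Regge amplitude at finite energy is Eq.~(\ref{AR}). Its expansion in the crossing-odd variables contains only even powers, with explicit coefficients and a uniform remainder. Existing implementations of the dual vertex gain one order of accuracy from the substitution~(\ref{recipe}). The full result can be computed from the single integral~(\ref{MB}).

These are statements about the narrow-resonance model, which lacks unitarity corrections and the Pomeron. We have not compared it with data. We do not claim that the series converges, and we have not evaluated the constant in its remainder. The percentages in Table~\ref{tab} refer to one pair of momentum transfers.

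Two applications suggest themselves. Fits that look for subleading exchanges can use Eq.~(\ref{AR}) to separate them from the power corrections that accompany the leading pair of Reggeons in the dual model. Also, the same functions $W_\pm$ describe the resonance, single-Regge and double-Regge regions. They therefore provide an exact example on which five-point finite-energy sum rules can be tested.

\appendix

\section{Useful Relations}
\label{app:rel}

Let $\nu_1,\nu_2,\nu$ have arguments of modulus less than $\pi/6$, and let $\re a_i>0$. Then
\begin{equation}
\int_0^{\infty e^{\pm i\pi/3}}\!\frac{du}{u}\int_0^{\infty e^{\pm i\pi/3}}\!\frac{dv}{v}\,(2u)^{a_1}(2v)^{a_2}\,e^{-2\nu_1u-2\nu_2v+4\nu uv}=\nu_1^{-a_1}\nu_2^{-a_2}f_\pm(a_1,a_2).
\label{lap}
\end{equation}
Both sides are analytic, so it suffices to take $\nu_1,\nu_2,\nu$ positive. The $u$ integral gives $\Gamma(a_1)(\nu_1-2\nu v)^{-a_1}$. The substitution $2\nu_2v=z_\pm w$ turns the left-hand side into
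\[
\Gamma(a_1)\,\nu_1^{-a_1}\nu_2^{-a_2}\,z_\pm^{a_2}\int_0^{\infty e^{\mp2\pi i/3}}dw\,w^{a_2-1}(1+w)^{-a_1}e^{-z_\pm w}.
\]
The last integral is $\Gamma(a_2)\,U(a_2,1+a_2-a_1,z_\pm)$, by Eq.~13.4.4 of Ref.~\cite{DLMF} with the contour rotated. Kummer's transformation $U(a,b,z)=z^{1-b}U(a-b+1,2-b,z)$ then gives Eq.~(\ref{f}). Shifting $a_1$ and $a_2$ by integers gives the integrals of the monomials.

The connection formula between $U$ and ${}_1F_1$, Eq.~13.2.42 of Ref.~\cite{DLMF}, reads
\begin{equation}
f_\pm(a_1,a_2)=\Gamma(a_1)\Gamma(a_2-a_1)\,z_\pm^{a_1}\,{}_1F_1(a_1;1+a_1-a_2;-\kappa)+(a_1\leftrightarrow a_2).
\label{conn}
\end{equation}

To reduce $W_\pm$ to one integral, assume Eq.~(\ref{conv}) and $\re n_{ij}>0$. Insert in Eq.~(\ref{W}) the Barnes representation
\[
(1-xy)^{-n_{13}}=\int\frac{d\lambda}{2\pi i}\,\frac{\Gamma(-\lambda)\Gamma(n_{13}+\lambda)}{\Gamma(n_{13})}\,(e^{\mp i\pi}xy)^\lambda .
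\]
Since $|\arg(e^{\mp i\pi}xy)|=\pi/3$, the triple integral converges absolutely. The $x$ and $y$ integrals are Beta functions, and we obtain
\begin{equation}
W_\pm=\int\frac{d\lambda}{2\pi i}\,e^{\mp i\pi\lambda}\,\Gamma(-\lambda)\Gamma(a_1+\lambda)\Gamma(a_2+\lambda)\,
\frac{\Gamma(n_{12}-a_1-\lambda)\Gamma(n_{23}-a_2-\lambda)\Gamma(n_{13}+\lambda)}{\Gamma(n_{12})\Gamma(n_{23})\Gamma(n_{13})}.
\label{MB}
\end{equation}
The contour is a vertical line on which all six Gamma functions in the numerator have arguments with positive real part. By Eq.~(\ref{X}), our assumptions are exactly the conditions for such a line to exist. The integrand falls at least as fast as $e^{-2\pi|\im\lambda|}$, up to a power.

\section{Estimate of the Remainder}
\label{app:rem}

We prove Eq.~(\ref{main}) for $W_+$. The proof for $W_-$ is the same with all angles reflected. Below, $b$ and $C$ denote positive constants that depend only on $M$, $\delta$ and $K$. A term is called negligible if it is $O(e^{-bN})\,|\nu_1^{-a_1}\nu_2^{-a_2}|$.

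Fix $\delta<\delta'<\pi/6$. For large $N$, Eq.~(\ref{nun}) shows that $\nu_1,\nu_2,\nu$ lie in the sector $|\arg|\le\delta'$. It also shows that $|\nu_1|$ and $|\nu_2|$ are comparable to $|n_{12}|$ and $|n_{23}|$, respectively.

\textit{Localization.} Let $|\arg w|\le\pi/3$, and write
\[
\log(1+w)=\int_0^1\frac{w\,d\theta}{1+\theta w}.
\]
The integrand has argument between $0$ and $\arg w$, and modulus at least $|w|/(1+\theta|w|)$. Hence, for $|\arg n|\le\delta$,
\begin{equation}
|(1+w)^{-n}|\le(1+|w|)^{-\gamma|n|},\qquad \gamma=\cos(\pi/3+\delta)>0 .
\end{equation}
This applies to $w=x$, $y$ and $-xy$ on the rays of Eq.~(\ref{W}). In particular the factor containing $n_{13}$ has modulus at most one, and the integrand is bounded by
\[
C\,|x|^{\re a_1-1}(1+|x|)^{-\gamma|n_{12}|}\;|y|^{\re a_2-1}(1+|y|)^{-\gamma|n_{23}|}.
\]
For fixed $\rho>0$, the region $|x|>\rho$ therefore contributes at most $Ce^{-b|n_{12}|}|n_{23}|^{-\re a_2}$, which is negligible. The same holds for $|y|>\rho$. We restrict both rays to length $\rho$, with $\rho$ small and fixed below.

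\textit{Straightening the contour.} Near the origin, Eq.~(\ref{uv}) has an inverse of the form $u=\frac12xe^{\chi_1}$, $v=\frac12ye^{\chi_2}$. The functions $\chi_i(x,y)$ are holomorphic and vanish at the origin. Consider the surfaces
\[
(u,v)=\tfrac12\big(xe^{\theta\chi_1},\,ye^{\theta\chi_2}\big),\qquad 0\le\theta\le1,
\]
with $x,y$ on the truncated rays. For $\theta=1$ this is our contour, and for $\theta=0$ it is a product of straight segments. Throughout, $\arg u$ and $\arg v$ are within $O(\rho)$ of $\pi/3$, and $\arg(-uv)$ is within $O(\rho)$ of $-\pi/3$.

Put
\[
R=|\nu_1u|+|\nu_2v|+|\nu uv| .
\]
Because $\pi/3+\delta'<\pi/2$, we have $\re\Phi_0\le-2bR$ on all these surfaces, with $b$ independent of $\rho$ once $\rho$ is small. For $0\le h\le1$, let $\Psi_h$ be the logarithm of Eq.~(\ref{gen}) with $\epsilon_i$ replaced by $h\epsilon_i$:
\[
\begin{split}
\Psi_h={}&-2\nu_1u\,T(hu^2)-2\nu_2v\,T(hv^2)+4\nu uv\,T(h^2u^2v^2)\\
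&+\beta_1\log(1-hu^2)+\beta_2\log(1-hv^2)+\beta_3\log(1-h^2u^2v^2).
\end{split}
\]
Then $\Psi_0=0$, $\Psi_1=\Phi-\Phi_0$, and $|\Psi_h|\le C\rho^2(1+R)$. We fix $\rho$ so small that
\begin{equation}
\re(\Phi_0+\Psi_h)\le C-bR
\label{decay}
\end{equation}
on all the surfaces and for all $h\in[0,1]$.

The form~(\ref{form}) is holomorphic and of top degree, hence closed. By Stokes' theorem, its integrals at $\theta=1$ and $\theta=0$ differ by integrals over the side faces. The faces $|x|\to0$ and $|y|\to0$ contribute nothing, since $\re a_i>0$. On the face $|x|=\rho$, the form $du\,dv/(uv)$ is bounded by $C\,d\theta\,d|y|/|y|$. By Eq.~(\ref{decay}), this face contributes at most
\[
Ce^{-b|\nu_1|}\int_0^\infty d|y|\,|y|^{\re a_2-1}e^{-b|\nu_2y|},
\]
which is negligible. The face $|y|=\rho$ is treated in the same way. We may thus integrate over the straight segments.

\textit{Taylor expansion.} We have $|uv|\le|u|^2+|v|^2\le CR^2/N^2$. For $1\le m\le M$ it follows that
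\[
|\partial_h^m\Psi_h|\le C(1+R)\big(|u|^2+|v|^2\big)^m\le C(1+R)^{2m+1}N^{-2m}.
\]
The derivative $\partial_h^Me^{\Psi_h}$ equals $e^{\Psi_h}$ times a finite sum of products of such derivatives. Each product has at most $M$ factors and total order $M$. With Eq.~(\ref{decay}) we obtain
\begin{equation}
\big|e^{\Phi_0}\,\partial_h^Me^{\Psi_h}\big|\le CN^{-2M}(1+R)^{3M}e^{-bR}\le CN^{-2M}e^{-b(|\nu_1u|+|\nu_2v|)/2}.
\label{rem}
\end{equation}
The last expression does not involve $\nu$. This is why the estimate is uniform in $\kappa$.

Now apply Taylor's formula to $e^{\Psi_h}$ between $h=0$ and $h=1$. The Taylor polynomial of degree $M-1$ is $\sum_{j+k<M}P_{jk}\epsilon_1^j\epsilon_2^k$. By Eq.~(\ref{rem}), the remainder contributes $O(N^{-2M})\,|\nu_1^{-a_1}\nu_2^{-a_2}|$ to the integral.

Each retained term $P_{jk}\epsilon_1^j\epsilon_2^k\,e^{\Phi_0}$ is bounded on the full rays by $C(1+R)^{3M}e^{-bR}$. Its integral can therefore be extended to the full rays at negligible cost. Evaluating these integrals with Eq.~(\ref{lap}) gives Eq.~(\ref{main}).

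\begin{thebibliography}{99}

\bibitem{DHS} R.~Dolen, D.~Horn, and C.~Schmid, Phys.\ Rev.\ \textbf{166}, 1768 (1968).

\bibitem{HK} P.~Hoyer and J.~Kwieci\'nski, Nucl.\ Phys.\ B \textbf{60}, 26 (1973).

\bibitem{BR} K.~Bardakci and H.~Ruegg, Phys.\ Lett.\ B \textbf{28}, 342 (1968); M.~A.~Virasoro, Phys.\ Rev.\ Lett.\ \textbf{22}, 37 (1969).

\bibitem{KN} Z.~Koba and H.~B.~Nielsen, Nucl.\ Phys.\ B \textbf{10}, 633 (1969); \textbf{12}, 517 (1969).

\bibitem{Ven} G.~Veneziano, Nuovo Cimento A \textbf{57}, 190 (1968).

\bibitem{BP} A.~Bia{\l}as and S.~Pokorski, Nucl.\ Phys.\ B \textbf{10}, 399 (1969).

\bibitem{BDW} R.~C.~Brower, C.~E.~DeTar, and J.~H.~Weis, Phys.\ Rep.\ \textbf{14}, 257 (1974).

\bibitem{Shi} M.~Shi, I.~V.~Danilkin, C.~Fern\'andez-Ram\'irez, V.~Mathieu, M.~R.~Pennington, D.~Schott, and A.~P.~Szczepaniak, \textit{Double-Regge exchange limit for the $\gamma p\to K^+K^-p$ reaction}, arXiv:1411.6237.

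\bibitem{SMI} T.~Shimada, A.~D.~Martin, and A.~C.~Irving, Nucl.\ Phys.\ B \textbf{142}, 344 (1978).

\bibitem{JPAC21} {\L}.~Bibrzycki \textit{et al.} (JPAC), \textit{$\pi^-p\to\eta^{(\prime)}\pi^-p$ in the double-Regge region}, arXiv:2104.10646.

\bibitem{JPAC25} G.~Monta\~na \textit{et al.} (JPAC), \textit{High-energy $\eta^{(\prime)}\pi$ photoproduction and the nature of exotic waves}, arXiv:2510.14549.

\bibitem{COMPASS} G.~D.~Alexeev \textit{et al.}, \textit{First observation of an exotic Reggeon}, arXiv:2607.17850.

\bibitem{EM} L.~Eberhardt and S.~Mizera, \textit{Lorentzian contours for tree-level string amplitudes}, arXiv:2403.07051.

\bibitem{AFR} N.~Arkani-Hamed, C.~Figueiredo, and G.~N.~Remmen, JHEP \textbf{04} (2025) 039, arXiv:2412.20639.

\bibitem{KS} X.~Kervyn and S.~Stieberger, \textit{Resurgence of high-energy string amplitudes}, arXiv:2604.07444.

\bibitem{GT} B.~Guilleminot and P.~Tourkine, \textit{Regge residues and a limit curve of zeros in meromorphic scattering amplitudes}, arXiv:2612.21148.

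\bibitem{Fields} J.~L.~Fields, Proc.\ Edinburgh Math.\ Soc.\ \textbf{15}, 43 (1966).

\bibitem{Plahte} E.~Plahte, Nuovo Cimento A \textbf{66}, 713 (1970).

\bibitem{Var} A.~Varchenko, Adv.\ Math.\ \textbf{97}, 110 (1993).

\bibitem{DLMF} \textit{NIST Handbook of Mathematical Functions}, edited by F.~W.~J.~Olver \textit{et al.} (Cambridge University Press, 2010).

\end{thebibliography}

\end{document}
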